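\documentclass[reqno,centertags,11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[A short proof of a noncommutative maximal inequality]
{A short proof of the noncommutative maximal inequality for polynomial
ergodic averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the maximal inequality of Chen, Hong and Wang for
ergodic averages along the $t$-th powers on noncommutative $L_p$ spaces,
$p>\frac{1+\sqrt5}{2}$. The proof uses neither a sampling principle nor
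transference, and it covers every integer polynomial and every $p>3/2$. One
further estimate extends it to the range $p>1$ recently obtained by Hong, Li,
Ricard and Wang.
\end{abstract}
\maketitle

\section{Introduction}

Consider an invertible measure-preserving transformation $T$ of a probability
space. Birkhoff's theorem on the averages $\frac1N\sum_{k\le N}T^kf$ can be
derived from Wiener's maximal inequality \cite{Wi}. When the times $k$ are
replaced by the sparse sequence $k^t$, covering arguments no longer give such
an inequality. Bourgain obtained it by the circle method, first on $L_2$
\cite{Bo881}, then on $L_p$ for $p>\frac{1+\sqrt5}2$ \cite{Bo882}, and finally
for all $p>1$ and all integer polynomials \cite{Bo89}.

For von Neumann algebras, individual ergodic theorems go back to Lance
\cite{La} and Yeadon \cite{Ye}, and the $L_p$ maximal inequality for ordinary
averages is due to Junge and Xu \cite{JX07}. Chen, Hong and Wang \cite{CHW}
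treated the times $k^t$ for $p>\frac{1+\sqrt5}2$. They transfer the problem to
operator-valued functions on $\Z$, take the approximate kernels and their
estimates from \cite{Bo882}, and control these kernels by a noncommutative
sampling principle. Hong and Wang \cite{HW} applied that principle to the
primes. Hong, Li, Ricard and Wang \cite{HLRW} then reached all $p>1$ for all
integer polynomials. Their proof keeps transference and sampling, and adds a
noncommutative Stein extrapolation theorem, a combinatorial moment expansion
and a multilinear Doob inequality.

Throughout, $\N$ is a von Neumann algebra with a normal faithful semifinite
trace $\tau$, and $\gamma$ is a $\tau$-preserving automorphism of $\N$. For a
nonconstant polynomial $P$ with integer coefficients, put
\[
 A_Nx=\frac1N\sum_{k=1}^N\gamma^{P(k)}(x).
\]

\begin{theorem}\label{thm1}
Let $3/2<p\le\infty$. There is a constant $C$, depending only on $p$ and $P$,
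such that
\begin{equation}\label{main}
 \Big\|{\sup_{N}}^+A_Nx\Big\|_p\le C\|x\|_p,\qquad x\in L_p(\N).
\end{equation}
\end{theorem}

Since $\frac32<\frac{1+\sqrt5}2$, the case $P(k)=k^t$ contains
\cite[Theorem 1.1]{CHW}.

The idea is to approximate $A_N$ by $W_{Q,N}A_Q$, where $Q$ is highly divisible
and $W_{Q,N}$ is a convex combination of ordinary ergodic averages of
$\gamma^Q$. The factor $A_Q$ reproduces the residues of $P(k)$ modulo $Q$, and
$W_{Q,N}$ reproduces their sizes. The Junge--Xu theorem for $\gamma^Q$ bounds
these approximations at once, uniformly in $Q$. This replaces the sampling
principle. The errors are estimated on $L_2(\N)$ by the spectral theorem, so
transference is not needed either. We use no cutoff functions, and none of the
sets of fractions or kernel estimates of \cite{Bo882}. The only arithmetic
results quoted are Weyl's inequality and Weil's bound. For $P(k)=k^t$, the
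latter is the classical bound for Gauss sums.

The restriction $p>3/2$ comes from one step, where a maximal norm over $2^s$
scales is bounded by the triangle inequality. Improving that step gives a new
proof of the maximal inequality of \cite{HLRW}, without the three additional
tools listed above.

\begin{theorem}\label{thm2}
Inequality \eqref{main} holds for all $1<p\le\infty$.
\end{theorem}

\begin{remark}
Several ideas are borrowed from the scalar theory. Using one large modulus at
large scales, treating the small scales separately, and interpolating against a
decaying $L_2$ bound is Bourgain's scheme \cite[Section 7]{Bo89}. The use of
square-root cancellation at the primes not dividing the modulus is also his
\cite{Bo881,Bo882}. Mirek and Trojan \cite{MT} showed that a
Rademacher--Menshov argument can replace Bourgain's multi-frequency lemma, and
we follow them in Lemma \ref{block}. The Junge--Xu theorem is applied to
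major-arc operators in \cite{HW}, though through the sampling principle. What
the present paper adds is the realization of the scheme by the operators
$W_{Q,N}A_Q$ on $\N$ itself and, for Theorem \ref{thm2}, the induction in
Section \ref{full}. We do not treat bilateral almost uniform convergence, for
which see \cite{HW,HLRW}.
\end{remark}

Section \ref{pre} collects the background, and Section \ref{approx} introduces
the approximations. The proof of Theorem \ref{thm1} is completed in Section
\ref{proof}. Section \ref{full} is needed only for Theorem \ref{thm2}.

\medskip
\textbf{Notation:} Let $d$ be the degree of $P$ and $b$ its leading
coefficient. Replacing $(\gamma,P)$ by $(\gamma^{-1},-P)$ if necessary, we
assume $b\ge1$. We write $e(y)=e^{2\pi iy}$ and $\|y\|_\T=\dist(y,\Z)$. The
constants implied by $\lesssim$ and $O(\cdot)$ depend only on $P$ and on the
Lebesgue exponents involved.

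\section{Preliminaries}\label{pre}

\subsection{Noncommutative $L_p$ spaces}
We refer to \cite{PX} for the spaces $L_p=L_p(\N)$, normed by
$\|x\|_p=\tau(|x|^p)^{1/p}$, with $L_\infty=\N$. The map $\gamma$ is a positive
isometry of each $L_p$. On $L_2$ it is unitary, so
$\gamma=\int_\T e(\theta)\,dE(\theta)$ for a spectral measure $E$ on
$\T=\mathbb R/\Z$. A finite sum $T=\sum c_k\gamma^k$ has the symbol
$\widehat T(\theta)=\sum c_ke(k\theta)$, and
\begin{equation}\label{spectral}
 \|Tx\|_2^2=\|T^*x\|_2^2
 =\int_\T|\widehat T(\theta)|^2\,d\langle E(\theta)x,x\rangle .
\end{equation}

\subsection{Noncommutative $\ell_\infty$-valued $L_p$ spaces}
For a family $(x_j)$ in $L_p$, the norm $\|{\sup_j}^+x_j\|_p$ is the infimum of
$\|u\|_{2p}\sup_j\|y_j\|_\infty\|w\|_{2p}$ over all factorizations $x_j=uy_jw$;
see \cite[Section 2]{JX07}. It is the supremum of the norms of the finite
subfamilies. By definition, it does not increase if we pass to a family of
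convex combinations of $0$ and the $x_j$. For self-adjoint $x_j$,
\begin{equation}\label{order}
 \Big\|{\sup_j}^+x_j\Big\|_p
 =\inf\{\|a\|_p:\ -a\le x_j\le a\text{ for all }j\}.
\end{equation}
One admissible choice is $a=(\sum x_j^2)^{1/2}$. Taking real and imaginary
parts, we get for every family
\begin{equation}\label{square}
 \Big\|{\sup_j}^+x_j\Big\|_2\le2\Big(\sum_j\|x_j\|_2^2\Big)^{1/2}.
\end{equation}

For linear maps $T_j$, let $\Lambda_p(T_j:j\in I)$ be the best constant in
$\|{\sup_{j\in I}}^+T_jx\|_p\le\Lambda\|x\|_p$. It is subadditive both in the
family and in the index set. Since the spaces $L_p(\N;\ell_\infty)$ form a
complex interpolation scale \cite[Section 2]{JX07}, every family satisfies
\begin{equation}\label{interp}
 \Lambda_p\le\Lambda_{p_0}^{\vartheta}\Lambda_{p_1}^{1-\vartheta},\qquad
 \frac1p=\frac{\vartheta}{p_0}+\frac{1-\vartheta}{p_1},\quad
 1\le p_0,p_1\le\infty,\quad 0<\vartheta<1 .
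\end{equation}
Finally, put $M_{Q,H}=\frac1H\sum_{l=0}^{H-1}\gamma^{Ql}$. The maximal ergodic
theorem \cite[Theorem 4.1]{JX07}, applied to $\gamma^Q$, states that
\begin{equation}\label{JX}
 \Lambda_p(M_{Q,H}:H\ge1)\le C_p,\qquad 1<p\le\infty,
\end{equation}
where $C_p$ depends only on $p$.

\subsection{Exponential sums}
We use Weyl's inequality in the following standard form. It is
\cite[Lemma 4.4]{GT} applied to $\theta P$, with the factor $b$ absorbed into
$r$.

\begin{lemma}[Weyl]\label{weyl}
There is an integer $\kappa=\kappa(P)\ge1$ with the following property. If
$0<\delta\le\frac12$ and $|\widehat A_N(\theta)|\ge\delta$, then
$\|r\theta\|_\T\le\delta^{-\kappa}N^{-d}$ for some integer
$1\le r\le\delta^{-\kappa}$.
\end{lemma}

For rational $\xi$ and real $y$, define
\[
 S(\xi)=\frac1q\sum_{k=1}^qe(\xi P(k)),\qquad v(y)=\int_0^1e(byu^d)\,du,
\]
where $q$ is any positive integer with $q\xi\in\Z$. We have
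$|v(y)-1|\lesssim|y|$. Rescaling and integrating by parts gives
$|v(y)|\lesssim|y|^{-1/d}$. Hence
\begin{equation}\label{var}
 \sum_{j\in\Z}|v(2^{jd}\beta)-v(2^{(j-1)d}\beta)|\lesssim1,
 \qquad\beta\in\mathbb R .
\end{equation}

\begin{lemma}\label{gauss}
If $R$ is a positive integer and $\xi$ is a rational number with
$(R!)^\kappa\xi\notin\Z$, then $|S(\xi)|\lesssim R^{-1/2}$.
\end{lemma}

\begin{proof}
We may assume $R\ge bd$. Some prime power $\ell^n$ exactly dividing the
denominator of $\xi$ does not divide $(R!)^\kappa$. By the Chinese remainder
theorem, $|S(\xi)|\le|S(a/\ell^n)|$ for some $a$ prime to $\ell$. So we may
assume $\xi=a/\ell^n$.

Suppose $\ell\le R$. The largest power of $\ell$ not exceeding $R$ is greater
than $R^{1/2}$ and divides $R!$, so $\ell^n>R^{\kappa/2}$. If $S(\xi)\neq0$,
apply Lemma \ref{weyl} with $\delta=|S(\xi)|/2$ and with $N$ a large multiple
of $\ell^n$, so that $\widehat A_N(\xi)=S(\xi)$. It forces $\ell^n\mid r$.
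Hence $R^{\kappa/2}\le\delta^{-\kappa}$, that is, $|S(\xi)|\le2R^{-1/2}$.

Suppose $\ell>R$, so that $\ell\nmid bd$. For $n=1$, Weil's bound \cite{We} is
$|S(\xi)|\le(d-1)\ell^{-1/2}$. For $n\ge2$, replace $k$ by $k+\ell^{n-1}h$ in
$S(\xi)$ and average over $h$ modulo $\ell$. Only the terms with
$\ell\mid P'(k)$ survive, so $|S(\xi)|\le(d-1)/\ell$.
\end{proof}

\section{Approximation by ordinary ergodic averages}\label{approx}

For positive integers $Q$ and $N$, define
\[
 W_{Q,N}=\int_0^1\gamma^{Q\lfloor b(Nu)^d/Q\rfloor}\,du,
 \qquad B_{Q,N}=W_{Q,N}A_Q .
\]
Thus $W_{Q,N}=\sum_{l\ge0}c_l\gamma^{Ql}$, where $c_l$ is the increment over
$[l,l+1]$ of the concave function $y\mapsto\min\{1,(Qy/b)^{1/d}/N\}$. The sum
is finite, and
\begin{equation}\label{coeff}
 Q/N\ge c_0\ge c_1\ge\dots\ge0,\qquad\sum_lc_l=1 .
\end{equation}

\begin{lemma}\label{model}
For $1<p\le\infty$ and every $Q$,
\[
 \Lambda_p(B_{Q,N}:N\ge1)\le\Lambda_p(W_{Q,N}:N\ge1)\le C_p .
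\]
\end{lemma}

\begin{proof}
The first inequality holds because $A_Q$ is a contraction. The second follows
from \eqref{JX}, because $W_{Q,N}=\sum_{H\ge1}H(c_{H-1}-c_H)M_{Q,H}$ is a
convex combination by \eqref{coeff}.
\end{proof}

\begin{lemma}\label{symbols}
Let $\theta=\xi+\beta$, where $q\xi\in\Z$ for a positive integer $q$. Then
\begin{equation}\label{symA}
 \widehat A_N(\theta)=S(\xi)v(N^d\beta)+O\big(qN^{-1}(1+N^d|\beta|)\big).
\end{equation}
If moreover $Q\mid q$ and $|\beta|\le\frac1{2q}$, then
\begin{align}
 \widehat W_{Q,N}(\theta)&=\one_{Q\xi\in\Z}\,v(N^d\beta)+O(q^dN^{-1/2}),
 \label{symW}\\
 \widehat B_{Q,N}(\theta)&=\one_{Q\xi\in\Z}\,S(\xi)v(N^d\beta)+O(q^dN^{-1/2}).
 \label{symB}
\end{align}
\end{lemma}

\begin{proof}
Cut $(0,N]$ into consecutive intervals $I$ of length $q$ and one shorter
interval. For $k,y\in I$ we have
$e(\beta P(k))=e(\beta by^d)+O(qN^{d-1}|\beta|)$, so
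\[
 \sum_{k\in I}e(\theta P(k))
 =S(\xi)\int_Ie(\beta by^d)\,dy+O(q^2N^{d-1}|\beta|).
\]
The shorter interval contributes $O(q)$ to both the sum and the integral.
Adding up and dividing by $N$ gives \eqref{symA}.

By \eqref{coeff} and summation by parts,
$|(1-e(Q\theta))\widehat W_{Q,N}(\theta)|\le2c_0\le2Q/N$. Therefore
\[
 |\widehat B_{Q,N}(\theta)|\le|\widehat W_{Q,N}(\theta)|
 \le\frac1{2N\dist(\theta,Q^{-1}\Z)} .
\]
If $Q\xi\notin\Z$, this distance is at least $\frac1{2q}$, which gives
\eqref{symW} and \eqref{symB}. Now let $Q\xi\in\Z$, so that the distance is
$|\beta|$. If $|\beta|>N^{-1/2}$, then both symbols and $v(N^d\beta)$ are
$O(N^{-1/2})$. If $|\beta|\le N^{-1/2}$, we use
\[
 \widehat W_{Q,N}(\theta)=v(N^d\beta)+O(Q|\beta|),\qquad
 \widehat A_Q(\theta)=S(\xi)+O(Q^d|\beta|),
\]
which are immediate from the definitions.
\end{proof}

\section{Proof of the main result}\label{proof}

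For $s\ge3$ put $Q_s=(\lceil2^s/s^2\rceil!)^\kappa$. Then $Q_s\mid Q_{s+1}$ and
\begin{equation}\label{size}
 \log Q_s\lesssim2^s/s .
\end{equation}
Lemma \ref{gauss} gives, for every rational $\xi$,
\begin{equation}\label{gain}
 |S_s(\xi)|\lesssim s2^{-s/2},\qquad\text{where }
 S_s(\xi)=\one_{Q_s\xi\notin\Z}\,S(\xi).
\end{equation}

\subsection{Two lemmas}
The first lemma compares consecutive approximations. The second compares the
averages with their approximation on one block of scales.

\begin{lemma}\label{tail}
$\Lambda_2(B_{Q_{s+1},2^j}-B_{Q_s,2^j}:j\ge2^{s+1})\lesssim s2^{-s/2}$.
\end{lemma}

\begin{proof}
Let $q=Q_{s+1}$. Write each $\theta$ as $\xi+\beta$ with $q\xi\in\Z$ and
$-\frac1{2q}\le\beta<\frac1{2q}$, and put $\sigma(\theta)=S_s(\xi)$. By
\eqref{symW} and \eqref{symB},
\[
 \widehat B_{q,N}-\widehat B_{Q_s,N}=\widehat W_{q,N}\,\sigma+O(q^dN^{-1/2})
\]
uniformly on $\T$. For $x\in L_2$ let $y=(\int\sigma\,dE)x$. Then
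$(B_{q,N}-B_{Q_s,N})x$ differs from $W_{q,N}y$ by $O(q^dN^{-1/2}\|x\|_2)$ in
$L_2$. By Lemma \ref{model} and \eqref{square}, the maximal norm in question is
at most a constant times
\[
 \|y\|_2+q^d\Big(\sum_{j\ge2^{s+1}}2^{-j}\Big)^{1/2}\|x\|_2 .
\]
This is $O(s2^{-s/2}\|x\|_2)$ by \eqref{gain} and \eqref{size}.
\end{proof}

\begin{lemma}\label{block}
$\Lambda_2(A_{2^j}-B_{Q_s,2^j}:2^s\le j<2^{s+1})\lesssim s^22^{-s/2}$.
\end{lemma}

\begin{proof}
We may assume that $s$ is large in terms of $P$. Put $J=2^s$, $Q=Q_s$ and
$D_j=A_{2^j}-B_{Q,2^j}$ for $J\le j<2J$. Set $D_{J-1}=0$ and
$\Delta_j=D_j-D_{j-1}$. We claim that
\begin{equation}\label{BV}
 \sum_{J\le j<2J}|\widehat\Delta_j(\theta)|\lesssim s2^{-s/2}
 \qquad\text{for every }\theta .
\end{equation}
This is clear if $|\widehat D_j(\theta)|<2J^{-2}$ for all $j$. Otherwise, let
$n$ be the last index with $|\widehat D_n(\theta)|\ge2J^{-2}$. Then
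$|\widehat A_{2^n}(\theta)|\ge J^{-2}$ or
$|\widehat W_{Q,2^n}(\theta)|\ge J^{-2}$. In both cases there is a positive
integer $r\le J^{2\kappa}$ such that
\[
 \theta=\xi+\beta,\qquad rQ\xi\in\Z,\qquad 2^{nd}|\beta|\le J^{O(1)} .
\]
In the first case this is Lemma \ref{weyl}. In the second, take $r=1$ and let
$\xi$ be a point of $Q^{-1}\Z$ nearest to $\theta$. Then \eqref{symW} and
\eqref{size} give $|v(2^{nd}\beta)|\ge\frac12J^{-2}$, so
$2^{nd}|\beta|\lesssim J^{2d}$.

By \eqref{size}, $q=rQ\le2^{O(J/s)}$, and in particular $|\beta|\le\frac1{2q}$.
Subtracting \eqref{symB} from \eqref{symA}, we obtain
\[
 \widehat D_j(\theta)=S_s(\xi)v(2^{jd}\beta)+O(J^{-2}),\qquad J\le j\le n .
\]
For $j>n$ we have $\widehat D_j(\theta)=O(J^{-2})$ by the choice of $n$. Now
\eqref{BV} follows from \eqref{var} and \eqref{gain}.

We finish with the Rademacher--Menshov argument. For $0\le i\le s$, let
$\mathcal I_i$ be the partition of $[J,2J)$ into intervals of $2^i$ consecutive
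integers, and write $\Delta_I=\sum_{j\in I}\Delta_j$. Each $D_j$ is a sum of
operators $\Delta_I$, with at most one $I$ from each $\mathcal I_i$. By the
triangle inequality and \eqref{square},
\[
 \Big\|{\sup_j}^+D_jx\Big\|_2
 \le2\sum_{i=0}^s\Big(\sum_{I\in\mathcal I_i}\|\Delta_Ix\|_2^2\Big)^{1/2}.
\]
Since $\sum_{I\in\mathcal I_i}|\widehat\Delta_I|^2\le(\sum_j|\widehat\Delta_j|)^2$,
each of the $s+1$ terms is $O(s2^{-s/2}\|x\|_2)$ by \eqref{spectral} and
\eqref{BV}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Since $\Lambda_\infty(A_N:N\ge1)\le1$, by \eqref{interp} it suffices to
consider $p<2$. Let $1<p_0<p$, define $\vartheta$ by
$\frac1p=\frac\vartheta{p_0}+\frac{1-\vartheta}2$, and put
\[
 \Gamma(s)=1+\Lambda_{p_0}(A_{2^j}:0\le j<2^s).
\]
For $s\ge3$ consider the family $T^s=(T^s_j)_{j\ge0}$ given by
\[
 T^s_j=\begin{cases}A_{2^j},&j<2^s,\\ B_{Q_s,2^j},&j\ge2^s.\end{cases}
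\]
The nonzero terms of $T^{s+1}-T^s$ are those estimated in Lemmas \ref{tail} and
\ref{block}. These lemmas and Lemma \ref{model} give
\[
 \Lambda_2(T^{s+1}-T^s)\lesssim s^22^{-s/2},\qquad
 \Lambda_{p_0}(T^{s+1}-T^s)\lesssim\Gamma(s+1),\qquad
 \Lambda_p(T^3)\lesssim1 .
\]
Every finite subfamily of $(A_{2^j})$ is contained in some $T^s$. Interpolating
and telescoping, we get
\begin{equation}\label{final}
 \Lambda_p(A_{2^j}:j\ge0)\lesssim
 1+\sum_{s\ge3}\big(s^22^{-s/2}\big)^{1-\vartheta}\,\Gamma(s+1)^\vartheta .
\end{equation}
If $x\ge0$ and $2^{j-1}<N\le2^j$, then $0\le A_Nx\le2A_{2^j}x$. By
\eqref{order} and the decomposition of a general $x$ into four positive parts,
the bound \eqref{final} also holds for $\Lambda_p(A_N:N\ge1)$.

The triangle inequality gives $\Gamma(s)\le1+2^s$, so the series converges when
$\vartheta<\frac13$. As $p_0\to1$ we have $\vartheta\to\frac2p-1$, which is
less than $\frac13$ for $p>\frac32$. This proves Theorem \ref{thm1}.\qed

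\section{The range $p>1$}\label{full}

Fix an integer $m\ge3$ and put $p_0=\frac m{m-1}$.

\begin{proposition}\label{local}
For $s\ge1$ we have $\Lambda_{p_0}(A_{2^j}:0\le j<2^s)\lesssim s^{m+1}$.
\end{proposition}

Theorem \ref{thm2} follows. Indeed, given $1<p<2$, choose $m$ with $p_0<p$.
Then $\Gamma(s)\lesssim s^{m+1}$, and the series in \eqref{final} converges.

The proposition is a weaker form of \cite[Lemma 7.32]{Bo89} and of its
noncommutative version in \cite{HLRW}. As Bourgain does, we dualize, separate
the scales, and change the smallest scale in a product of averages. We then
halve the set of scales repeatedly, so that only two noncommuting operators have
to be compared at each step.

\subsection{Two further lemmas}

\begin{lemma}\label{trace}
Let $x,y\in\N$ be positive with supports of finite trace, and suppose
$\|x\|_m,\|y\|_m\le\rho$. Then
\[
 0\le\|x+y\|_m^m-\|x\|_m^m-\|y\|_m^m\le2^m\rho^{m-1}\tau(xy^{m-1})^{1/m}.
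\]
\end{lemma}

\begin{proof}
By operator monotonicity, $z=(x^m+y^m)^{1-1/m}$ dominates $x^{m-1}$ and
$y^{m-1}$. Hence
\[
 \tau(x^m+y^m)\le\tau((x+y)z)\le\|x+y\|_m\,\tau(x^m+y^m)^{1-1/m},
\]
which is the lower bound. For the upper bound, expand $\tau((x+y)^m)$. Every
word other than $x^m$ and $y^m$ can be rotated to begin with
\[
 xy=x^{1-1/m}\,\big(x^{1/m}y^{1-1/m}\big)\,y^{1/m}.
\]
By H\"older's inequality, its trace has modulus at most
$\rho^{m-1}\|x^{1/m}y^{1-1/m}\|_m$. The Araki--Lieb--Thirring inequality
\cite{Ko} gives $\|uw\|_m^m=\tau((wu^2w)^{m/2})\le\tau(u^mw^m)$ for positive
$u,w$. So the last norm is at most $\tau(xy^{m-1})^{1/m}$.
\end{proof}

In the next proof we replace the factors of a product, one at a time, by
averages along progressions. Arguments of this kind are familiar from additive
combinatorics; see for instance \cite{PP}.

\begin{lemma}\label{multi}
There is $c=c(P,m)>0$ with the following property. If the positive integers
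$K,U,V,N_1,\dots,N_{m-1}$ satisfy $K\le U\le V$ and $N_i\ge K^2V$ for all $i$,
then
\[
 \big|\tau\big((A_V-A_U)y_0\cdot A_{N_1}y_1\cdots A_{N_{m-1}}y_{m-1}\big)\big|
 \lesssim K^{-c}\prod_{i=0}^{m-1}\|y_i\|_m .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: two observations.} Let $0<\eta\le\frac12$ and
$H\le\eta^{\kappa+4}N^d$. If $|\widehat A_N(\theta)|\ge\eta$, Lemma \ref{weyl}
gives $r\le\eta^{-\kappa}$ with
$|\widehat M_{r,H}(\theta)-1|\le2\pi H\|r\theta\|_\T\le\frac12$. Thus
$|\widehat A_N|^2\le\eta^2+4\sum_{r\le\eta^{-\kappa}}|\widehat M_{r,H}|^2$
everywhere, and \eqref{spectral} yields
\begin{equation}\label{replace}
 \|A_N^*z\|_2\le\eta\|z\|_2+2\sum_{r\le\eta^{-\kappa}}\|M_{r,H}^*z\|_2 .
\end{equation}

Next, let $\mathbf T=(T_0,\dots,T_{m-1})$ consist of maps that are contractive
on every $L_p$. For $\alpha\in(0,1)^m$ with $\sum\alpha_i=1$, let
$F(\mathbf T,\alpha)$ be the norm of the form
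$\tau(T_0y_0\cdots T_{m-1}y_{m-1})$ on $\prod L_{1/\alpha_i}$. H\"older's
inequality gives $F\le1$. If all $\alpha_i\ge\frac1{2m}$ and $\alpha'$ is any
admissible point, then $\alpha=\frac1{2m}\alpha'+(1-\frac1{2m})\alpha''$ with
$\alpha''$ admissible. Multilinear complex interpolation
\cite[Theorem 4.4.1]{BL} says that $\log F$ is convex in $\alpha$, so
\begin{equation}\label{move}
 F(\mathbf T,\alpha')\ge F(\mathbf T,\alpha)^{2m}.
\end{equation}
Let $\alpha^0=(\frac1m,\dots,\frac1m)$. For $1\le i<m$, let $\alpha^i$ have
$i$-th coordinate $\frac12$ and all other coordinates $\frac1{2(m-1)}$. Each of
these points can serve as $\alpha$ in \eqref{move}.

\emph{Step 2: replacing the factors.} Put $H=KV^d$, so that $H\le N_i^d/K$. Let
\[
 \mathbf T^0=\big(\tfrac12(A_V-A_U),A_{N_1},\dots,A_{N_{m-1}}\big),\qquad
 \delta_0=\tfrac12F(\mathbf T^0,\alpha^0).
\]
Define $\delta_i=\delta_{i-1}^{(2m+1)(\kappa+4)}$ and
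$\varepsilon=\delta_{m-1}$. As $\varepsilon$ is a fixed power of $\delta_0$, it
suffices to show $\varepsilon^m\lesssim1/K$. We may assume $\varepsilon\ge1/K$.

For $i=1,\dots,m-1$ we shall replace the entry $A_{N_i}$ of $\mathbf T^{i-1}$
by some $M_{r_i,H}$ with $r_i\le1/\varepsilon$, in such a way that the new tuple
satisfies $F(\mathbf T^i,\alpha^i)\ge\delta_i$. Suppose
$F(\mathbf T^{i-1},\alpha^{i-1})\ge\delta_{i-1}$, and put
$\eta=\delta_{i-1}^{2m+1}$. By \eqref{move},
$F(\mathbf T^{i-1},\alpha^i)\ge2\eta$. At the point $\alpha^i$, fix all
variables other than $y_i$ in their unit balls. By cyclicity of $\tau$, the form
becomes $\langle T_iy_i,z\rangle$, where $\|z\|_2\le1$ and $z$ does not depend
on $T_i$. Its norm as a functional of $y_i\in L_2$ is $\|T_i^*z\|_2$. Since
$\eta^{\kappa+4}=\delta_i\ge1/K$, we may apply \eqref{replace} with $N=N_i$.
Taking the supremum over the fixed variables, we find
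$r_i\le\eta^{-\kappa}\le1/\varepsilon$ for which
$F(\mathbf T^i,\alpha^i)\ge\frac12\eta^{\kappa+1}\ge\delta_i$.

\emph{Step 3: the last form.} Let
$r=r_1\cdots r_{m-1}\le\varepsilon^{1-m}$. Take the $y_i$ in the unit balls
determined by $\alpha^{m-1}$, and put
\[
 Y=M_{r_1,H}y_1\cdots M_{r_{m-1},H}y_{m-1},\qquad
 \phi(h)=\tau(\gamma^h(y_0)Y)=\tau(y_0\gamma^{-h}(Y)).
\]
If $h\equiv h'\pmod r$, then $(\gamma^{-h}-\gamma^{-h'})M_{r_i,H}$ has norm at
most $2|h-h'|/H$ on every $L_p$. Since $\gamma$ is multiplicative, it follows
that $|\phi(h)-\phi(h')|\le2m|h-h'|/H$. Let $k'$ be the least positive residue
of $k$ modulo $r$. For $1\le k\le V$ we get $\phi(P(k))=\phi(P(k'))+O(1/K)$. The
sequence $k\mapsto\phi(P(k'))$ is $r$-periodic and bounded by $1$, so its means
over $[1,U]$ and $[1,V]$ differ by $O(r/K)$. Therefore
\[
 \varepsilon\le F(\mathbf T^{m-1},\alpha^{m-1})\lesssim r/K
 \le\varepsilon^{1-m}/K .\qedhere
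\]
\end{proof}

\subsection{Proof of Proposition \ref{local}}
Choose $K=2^w$, with a positive integer $w\lesssim s$, so large that the bound
in Lemma \ref{multi} is at most $2^{-sm}\prod\|y_i\|_m$. The indices $j<w$
contribute at most $w$ to $\Lambda_{p_0}$. Split the other indices into their
$2w$ residue classes modulo $2w$. The scales $2^j$ of one class lie in a
sequence $V_k=UK^{2k}$, $0\le k<2^s$, with $U\ge K$. It suffices to show that
$\Lambda_{p_0}(A_{V_k}:0\le k<2^s)\lesssim s^m$.

For positive $x_k$, the duality in \cite[Proposition 2.1]{JX07} reads
\[
 \Big\|{\sup_k}^+x_k\Big\|_{p_0}
 =\sup\Big\{\sum_k\tau(x_kg_k):\ g_k\ge0,\ \Big\|\sum_kg_k\Big\|_m\le1\Big\}.
\]
The adjoint of $A_N$ is the same average for $\gamma^{-1}$, and $\gamma$ is
arbitrary. So it is enough to prove
\begin{equation}\label{dual}
 \Big\|\sum_kA_{V_k}g_k\Big\|_m\lesssim s^m\Big\|\sum_kg_k\Big\|_m
\end{equation}
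for positive $g_k$. By density we may take the $g_k$ bounded, with supports of
finite trace.

For a dyadic interval $I\subset[0,2^s)$, put $X_I=\sum_{k\in I}A_{V_k}g_k$ and
$G_I=\sum_{k\in I}g_k$. We prove by induction on $i$ that
\begin{equation}\label{induct}
 \|X_I\|_m\le u_i^m\|G_I\|_m\quad\text{if }|I|=2^i,
 \qquad\text{where }u_i=1+2^{m+1}i .
\end{equation}
The case $i=0$ is trivial. Assume \eqref{induct} for $i$, and put $\rho=u_i^m$.
Let $|I|=2^{i+1}$, let $I'$ and $I''$ be the left and right halves of $I$, and
normalize $\|G_I\|_m=1$. Then $\|g_k\|_m\le1$ for $k\in I$. The lower bound in
Lemma \ref{trace} gives
\[
 \|X_{I'}\|_m^m+\|X_{I''}\|_m^m
 \le\rho^m\big(\|G_{I'}\|_m^m+\|G_{I''}\|_m^m\big)\le\rho^m .
\]
Expand $\tau(X_{I'}X_{I''}^{m-1})$ into at most $2^{sm}$ terms. In each term,
Lemma \ref{multi} lets us replace the first factor $A_{V_k}g_k$ by $A_Ug_k$,
with an error of at most $2^{-sm}$. Summing and using H\"older's inequality,
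\[
 \tau(X_{I'}X_{I''}^{m-1})\le\tau\big(A_U(G_{I'})X_{I''}^{m-1}\big)+1
 \le2\rho^{m-1}.
\]
The upper bound in Lemma \ref{trace} now yields
\[
 \|X_I\|_m^m\le\rho^m+2^{m+1}\rho^{m-1/m}
 =u_i^{m^2-1}\big(u_i+2^{m+1}\big)\le u_{i+1}^{m^2}.
\]
This proves \eqref{induct}. The case $i=s$ is \eqref{dual}, so Proposition
\ref{local} and Theorem \ref{thm2} are proved.\qed

\end{document}
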